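\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\lda}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the failure of the Weyl law for arithmetically self-similar
Cantor measures in arbitrary dimension and order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the main term of the spectral asymptotics of the problem
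$(-\Delta)^\alpha y=\lda\mu y$, where $\alpha>0$ is real and $\mu$ is a
self-similar measure in $\R^d$ with the open set condition. If the support
of $\mu$ is totally disconnected, the Weyl law holds if and only if the
self-similarity is non-arithmetic. In the arithmetic case the limiting
distribution of the eigenvalues is carried by a set of Hausdorff dimension
less than one, and under strong separation the spectrum has infinitely many
gaps of fixed relative size. As an application, we decide when the
$L_2(\mu)$-small ball constant of the fractional Brownian field exists, and
obtain exact small ball asymptotics for homogeneous Cantor measures.
\end{abstract}

\section{Introduction}
The subject of this paper is the eigenvalue counting function $N(\lda)$ of
the problem
\begin{equation}\label{problem}
(-\Delta)^\alpha y=\lda\mu y,
\end{equation}
where $\mu$ is a self-similar measure in $\R^d$ and $\alpha>0$ need not be
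an integer.

\begin{remark}
Boundary conditions and lower order terms play no role in the main term. In
Sect.~2 we state \eqref{problem} in terms of its Green function. This covers
at once elliptic boundary value problems, Riesz and Bessel potentials, and
the covariance operators arising in the small ball problem.
\end{remark}

For $d=\alpha=1$, Kigami and Lapidus \cite{KL} and Solomyak and Verbitsky
\cite{SV} proved that
\begin{equation}\label{asymp}
N(\lda)=\lda^D\bigl(s(\ln\lda)+o(1)\bigr),\qquad\lda\to+\infty .
\end{equation}
The function $s$ is constant for non-arithmetic self-similarity and periodic
for arithmetic self-similarity. If $N(\lda)\sim c\lda^D$ with $c>0$, we say
that the \emph{Weyl law} holds. The renewal argument behind \eqref{asymp}
does not tell whether the periodic function really oscillates. Nazarov
\cite{Naz} obtained \eqref{asymp} for $d=1$, $\alpha\in\mathbb N$, and
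conjectured that it does, unless the weight is constant.

For $d=\alpha=1$ and evenly spaced Cantor measures, Vladimirov and Sheipak
\cite{VSh} proved more: the monotone function $\sigma(t)=e^{Dt}s(t)$ is
purely singular. Vladimirov \cite{V} obtained an analogue for $\alpha=2$.
Rastegaev \cite{R} proved singularity for $d=\alpha=1$ and all arithmetic
Cantor ladders with non-empty intermediate intervals. These proofs use
oscillation theory and the fact that cutting an interval is a perturbation
of finite rank. Neither tool is available when $d\geq2$ or
$\alpha\notin\mathbb N$.

Accordingly, much less is known in those cases. Two-sided power estimates
were obtained by Naimark and Solomyak \cite{NS} for the Laplacian and
self-similar measures, and by Triebel \cite{Tr} for Ahlfors regular
measures; see \cite{KN} for the growth exponent for general measures.
Rozenblum and Tashchiyan \cite{RT} proved the Weyl law for measures on
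Lipschitz surfaces. Recently Endo \cite{E} proved it for $\alpha=1$,
$d\geq2$ and strongly separated non-arithmetic self-similar measures. To our
knowledge, the question of oscillation has not been decided for any
arithmetic Cantor measure when $d\geq2$ or $\alpha\notin\mathbb N$.

We answer this question in every dimension and every order, for all
self-similar measures with the open set condition and totally disconnected
support: \emph{the Weyl law fails exactly in the arithmetic case}. In that
case the measure $d\sigma$ has dimension less than one, which strengthens
the singularity theorem of \cite{R} also for the string. For example, let
$\mu$ be the product of two classical Cantor measures and let $-\Delta$ be
the Dirichlet Laplacian in a disc containing its support. Then
$N(\lda)/\lda$ is bounded but has no limit, and
$\limsup\lda_{n+1}/\lda_n>1$.

From \cite{VSh} we take the idea of proving singularity through fast
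approximation by step functions. From \cite{R} we take the idea that a cut
through a gap moves the logarithms of the eigenvalues by a summable amount.
Our main tool, Theorem~\ref{decoupling}, is an estimate of this kind for
cuts of infinite rank and for nonlocal operators, with a power rate.

The paper is organized as follows. Sect.~2 contains the definitions and the
main results. In Sect.~3 we transfer the problem to a half-space and prove
the decoupling estimate. The main results are proved in Sect.~4 and applied
to Gaussian fields in Sect.~5.

\section{Self-similar measures. Statement of the main results}
Let $S_1,\dots,S_m$, $m\geq2$, be similarities of $\R^d$ with ratios
$a_i\in(0,1)$, and let $\rho_i>0$, $\sum\rho_i=1$. Let $\mu$ be the
probability measure with $\mu=\sum\rho_i\,\mu\circ S_i^{-1}$, and let $K$ be
its support (see \cite{H}). We always assume the \emph{open set condition}:
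there is a non-empty bounded open set $O$ such that the sets $S_iO$ are
pairwise disjoint subsets of $O$. By \cite{Sch} we may and do choose $O$
with $O\cap K\neq\varnothing$. The measure is \emph{strongly separated} if
the sets $S_iK$ are pairwise disjoint.

Fix $\alpha>0$. We assume that
\[
\theta_i:=\rho_ia_i^{2\alpha-d}<1,\qquad i=1,\dots,m,
\]
which is automatic for $2\alpha\geq d$. Define $D>0$ by $\sum\theta_i^D=1$.

\begin{definition}
The self-similarity is \emph{arithmetic} if $\theta_i=\tau^{k_i}$ for some
$\tau\in(0,1)$ and positive integers $k_i$ with greatest common divisor $1$.
In this case we put $T=-\ln\tau$.
\end{definition}

All functions below are real. Let $H_K^{-\alpha}$ be the space of
distributions from the Sobolev space $H^{-\alpha}(\R^d)$ supported in $K$,
with the norm
$\|\nu\|_{-\alpha}^2=(2\pi)^{-d}\int(1+|\xi|^2)^{-\alpha}|\widehat\nu|^2d\xi$.

\begin{definition}
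A continuous non-negative quadratic form $\G$ on $H_K^{-\alpha}$ is
\emph{admissible} if the form $\G[\nu]-\|\nu\|^2_{-\alpha}$ is compact. It is
\emph{non-degenerate} if, in addition, $\G[\nu]>0$ for $\nu\ne0$. In that
case it defines an equivalent norm.
\end{definition}

By the Rellich theorem, a non-negative form $\iint G(x,x')\,d\nu\,d\nu$ is
admissible if, near $K\times K$, $G$ is the kernel of a pseudodifferential
operator with symbol $|\xi|^{-2\alpha}$ plus lower order terms. Examples are
the Bessel kernel, the Riesz kernel for $2\alpha<d$, and the Green function
of a positive elliptic boundary value problem with smooth coefficients and
principal part $(-\Delta)^\alpha$, $\alpha\in\mathbb N$, in a domain
containing $K$.

By Lemma~\ref{upper} below, the form $\G[g\mu]$ defines a compact operator
in $L_2(\mu)$. The reciprocals $\lda_1\leq\lda_2\leq\dots$ of its positive
eigenvalues are the eigenvalues of \eqref{problem}. We put
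$N(\lda)=\#\{n:\lda_n<\lda\}$.

\begin{theorem}\label{exist}
Let $\G$ be admissible. In the non-arithmetic case $N(\lda)\sim c\lda^D$
with $c>0$. In the arithmetic case there is a positive non-decreasing
function $\sigma$ on $\R$ such that $s(t)=e^{-Dt}\sigma(t)$ is $T$-periodic
and
\[
\tau^{nD}N(\tau^{-n}e^t)\to\sigma(t),\qquad n\to\infty,
\]
at every continuity point of $\sigma$. Neither $c$ nor $\sigma$ depends on
$\G$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let the self-similarity be arithmetic. Suppose that $K$ is totally
disconnected or, more generally, that $O$ contains a non-empty relatively
open and closed subset of $K$. Then the measure $d\sigma$ is concentrated on
a set of Hausdorff dimension less than one. In particular, $\sigma$ is purely
singular and $s$ is not constant.
\end{theorem}

\begin{corollary}\label{iff}
If $K$ is totally disconnected and $\G$ is admissible, then the Weyl law
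holds if and only if the self-similarity is non-arithmetic.
\end{corollary}

Under strong separation we control all large eigenvalues.

\begin{theorem}\label{gaps}
Let $\mu$ be arithmetic and strongly separated. The set $\Sigma$ of limit
points of the sequence $\ln\lda_n$ in $\R/T\mathbb Z$ is the same for all
non-degenerate admissible forms. Its upper box dimension is less than one,
and it contains the support of $d\sigma$ modulo $T$. For every admissible
form,
\[
\limsup_{n\to\infty}\lda_{n+1}/\lda_n>1 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{main} needs some hypothesis on $K$: the Lebesgue measure on a
cube is arithmetic and obeys the Weyl law. For connected fractals, such as
the Sierpi\'nski gasket in the plane, Theorem~\ref{exist} applies, but we do
not decide whether $s$ is constant. We also do not prove that $\sigma$ is
continuous.
\end{remark}

We now fix some notation. A dilation multiplies all eigenvalues by a
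constant, so we assume $\diam O\leq1$. For a word $w=i_1\dots i_n$ put
$|w|=n$, $S_w=S_{i_1}\circ\dots\circ S_{i_n}$, and let $a_w,\rho_w,\theta_w$
be the corresponding products. The sets $K_w=S_wK$ are called \emph{cells}.
Two words are \emph{incomparable} if neither is a prefix of the other. The
norm in $L_2(E,\mu)$ is denoted by $\|\cdot\|_E$, and the trace norm by
$\|\cdot\|_1$.

Fix a word $w_0$ with $K_{w_0}\subset O$. Let $\mathcal R_p$ be the set of
words of length $p$ which do not contain $w_0$ as a subword, and let $E_p$
be the union of the cells of all other words of length $p$. Then $E_p$ is a
compact subset of $O$, and
\begin{equation}\label{epsp}
\eps_p:=\sum_{w\in\mathcal R_p}\theta_w^D\to0,\qquad p\to\infty .
\end{equation}
The same holds with $\rho_w$ in place of $\theta_w^D$, so $\mu(O)=1$. Since
$K\subset\overline O$, we have $K_{w'}\cap S_wO=\varnothing$ for incomparable
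$w,w'$. Hence $\mu(K_w\cap K_{w'})=0$ for such words, and
\begin{equation}\label{cells}
\mu|_{K_w}=\rho_w\,\mu\circ S_w^{-1},\qquad
K\cap S_wU=S_w(K\cap U)\quad\text{for }U\subset O .
\end{equation}
For pairwise incomparable words the sets $S_wO$ are disjoint. Comparing
volumes gives the \emph{bounded overlap} property: if such words satisfy
$a_w\asymp R$, then a ball of radius $CR$ meets a bounded number of their
cells.

Let $w^-$ be the word $w$ without its last letter. For $n\geq1$ and
$\lda>1$ put
\[
\W_n=\{w:a_w\leq2^{-n}<a_{w^-}\},\qquad
\Lambda(\lda)=\{w:\theta_w\leq\lda^{-1}<\theta_{w^-}\}.
\]
For $n=0$ and $\lda\leq1$ these families consist of the empty word. Each
family consists of pairwise incomparable words whose cells cover $K$. Since
$\sum\theta_i^D=1$, at most $C(1+(\theta_w\lda)^D)$ words of $\Lambda(\lda)$
are comparable with a given word $w$.

Finally, fix $\beta\in(0,1]$ and an integer $M>\max\{\alpha+1,d/2\}$ such
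that
\begin{equation}\label{betaM}
2a_i^{2M}\leq\theta_i\leq a_i^{2\beta},\qquad i=1,\dots,m .
\end{equation}

\section{Auxiliary spectral estimates}
\paragraph{Transfer to a half-space.}
We use a Calder\'on type decomposition of the Riesz kernel. In probabilistic
terms it is a white noise representation in the spirit of the cone
construction of \cite{BM}. Fix a radial function $\psi\in C_c^\infty(B(0,1))$
with $\int\psi\neq0$, normalized by
$\int_0^\infty r^{2\alpha-1}|\widehat\psi(r\xi)|^2dr=|\xi|^{-2\alpha}$. On
$\HH=\R^d\times(0,1]$ consider the measure $dV=r^{-d-1}dz\,dr$, and put
\[
W\nu(z,r)=r^{\alpha-d/2}\int\psi\Bigl(\frac{x-z}r\Bigr)d\nu(x).
\]
By the Plancherel theorem, for $0<R\leq1$,
\[
\G^{(R)}[\nu]:=\int_{r\leq R}|W\nu|^2dV
=(2\pi)^{-d}\int R^{2\alpha}q(R\xi)|\widehat\nu(\xi)|^2d\xi,\qquad
q(\xi)=\int_0^1r^{2\alpha-1}|\widehat\psi(r\xi)|^2dr .
\]
The function $q$ is continuous and positive, and $q(\xi)-|\xi|^{-2\alpha}$
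decreases rapidly at infinity. Thus $\G^{(R)}$ is admissible and
non-degenerate.

Split $\HH$ into the layers $\HH_j=\{2^{-j-1}<r\leq2^{-j}\}$, $j\geq0$. The
second part of the next lemma is proved by piecewise polynomial
approximation, as in \cite{BS}.

\begin{lemma}\label{upper}
{\rm(a)} For $0\leq n\leq j$ and $g\in L_2(\mu)$,
\[
\int_{\HH_j}|W(g\mu)|^2dV\leq
C\,2^{-2\beta(j-n)}\sum_{w\in\W_n}\theta_w\|g\|_{K_w}^2 .
\]
In particular, $g\mapsto g\mu$ is bounded from $L_2(\mu)$ to
$H_K^{-\alpha}$.

{\rm(b)} For a continuous non-negative form $\G$ on $H_K^{-\alpha}$ and a
Borel set $E\subset K$, let $N(\lda;\G,E)$ be the maximal dimension of a
subspace of $L_2(E,\mu)$ on which $\lda\G[g\mu]>\|g\|_E^2$ for $g\ne0$. If
$E\subset\bigcup_{w\in\I}K_w$, then
\[
N(\lda;\G,E)\leq C\sum_{w\in\I}\bigl(1+(\theta_w\lda)^D\bigr),
\]
where $C$ does not depend on $E$, $\I$, $\lda$.
\end{lemma}

\begin{proof}
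For $w\in\W_j$, the points $(z,r)\in\HH_j$ for which $B(z,r)$ meets $K_w$
form a set of bounded $V$-measure. By bounded overlap,
\begin{equation}\label{layer}
\int_{\HH_j}|W(g\mu)|^2dV\leq C\sum_{w\in\W_j}a_w^{2\alpha-d}
\sup_{(z,r)\in\HH_j}\Bigl|\int_{K_w}\psi\Bigl(\frac{x-z}r\Bigr)g\,d\mu\Bigr|^2 .
\end{equation}
The term with index $w$ is at most $C\theta_w\|g\|^2_{K_w}$. If $w'\in\W_n$
is a prefix of $w$, then $\theta_w\leq C2^{-2\beta(j-n)}\theta_{w'}$ by
\eqref{betaM}. This gives (a).

Now let $g$ be orthogonal, on each cell $K_{w'}$ with $w'\in\Lambda(\lda)$,
to the polynomials of degree less than $M$. Sum \eqref{layer} over $j$; each
word occurs a bounded number of times. The words having a prefix in
$\Lambda(\lda)$ contribute at most
$C\lda^{-1}\sum_{k\geq0}(\max_i\theta_i)^k\|g\|_K^2$. For any other word $w$,
the cell $K_w$ is the union of the cells $K_{w'}$ with $w'\in\Lambda(\lda)$
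extending $w$. By Taylor's formula, the Cauchy inequality and \eqref{betaM},
the term with index $w$ is at most
\[
C\theta_w\sum_{w'}(a_{w'}/a_w)^{2M}\|g\|^2_{K_{w'}}
\leq C\sum_{w'}2^{|w|-|w'|}\theta_{w'}\|g\|^2_{K_{w'}} .
\]
Summing over $w$, we get
$\G[g\mu]\leq C\G^{(1)}[g\mu]\leq C'\lda^{-1}\|g\|_K^2$. For $g$ supported in
$E$, the orthogonality conditions are void unless $w'$ is comparable with a
word of $\I$. Counting these conditions, with $C'\lda$ in place of $\lda$,
gives (b).
\end{proof}

For $F\in L_2(\HH,V)$ let $F_j$ be its part in $\HH_j$, and put
$F_{<n}=\sum_{j<n}F_j$, $F_{\geq n}=F-F_{<n}$. If $F$ is supported in
finitely many layers, then
\[
AF(x)=\int r^{\alpha-d/2}\psi\Bigl(\frac{x-z}r\Bigr)F(z,r)\,dV
\]
is a smooth function on $\R^d$. The Plancherel theorem and the Cauchy
inequality in $r$ give
\begin{equation}\label{smooth}
\|\nabla^kAF_j\|_{L_2(\R^d)}\leq C_k2^{j(k-\alpha)}\|F_j\|,\qquad k\geq0 .
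\end{equation}
The map $F\mapsto AF|_K$ extends to the bounded operator adjoint to
$g\mapsto W(g\mu)$.

For an open set $U\subset O$ define the \emph{tent}
$\widehat U=\{(z,r):B(z,r)\subset U\}$, and put
\[
\G_U[\nu]=\int_{\widehat U}|W\nu|^2dV,\qquad N_U(\lda)=N(\lda;\G_U,K).
\]
Let $A_U:L_2(\widehat U,V)\to L_2(K\cap U,\mu)$ be the restriction of $A$.
Then $N_U(\lda)$ is the number of singular values of $A_U$ greater than
$\lda^{-1/2}$, and $N_U(\lda)\leq N_O(\lda)\leq C\lda^D$. The map
$(z,r)\mapsto(S_wz,a_wr)$ preserves $V$. By \eqref{cells}, the map
$f\mapsto\rho_w^{1/2}f\circ S_w$ is unitary from $L_2(K\cap S_wU,\mu)$ onto
$L_2(K\cap U,\mu)$. Under these identifications, since $\psi$ is radial,
\begin{equation}\label{scaling}
A_{S_wU}=\theta_w^{1/2}A_U .
\end{equation}

\paragraph{Two perturbation lemmas.}
Both are of a standard kind (cf.\ \cite[Lemma~5.1]{NSh}).

\begin{lemma}\label{compare}
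Let $\G,\G'$ be admissible. For every $\eta>0$ and every Borel set
$E\subset K$,
\[
N(\lda;\G,E)\leq N((1+\eta)\lda;\G',E)+O(1).
\]
If both forms are non-degenerate, their eigenvalues satisfy
$\lda_n/\lda_n'\to1$.
\end{lemma}

\begin{proof}
The inequality $\G\leq(1+\eta)\G'$ holds on a subspace of finite
codimension, which gives the first claim. For the second, let $g_j$ be an
orthonormal basis of $L_2(\mu)$ consisting of eigenfunctions for $\G'$. The
elements $g_j\mu$ are $\G'$-orthogonal, and $\G-\G'$ is compact. Hence for
$g\perp g_1,\dots,g_{n-1}$ we have
$\G[g\mu]\leq(1+\eta_n)\G'[g\mu]\leq(1+\eta_n)\|g\|_K^2/\lda_n'$ with
$\eta_n\to0$. So $\lda_n'\leq(1+\eta_n)\lda_n$, and the roles of the two
forms can be exchanged.
\end{proof}

\begin{lemma}\label{logs}
Let $Q$ be a compact operator of infinite rank between Hilbert spaces. Let
$Z$ be self-adjoint and of trace class, with $1+Z$ positive and invertible.
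If $s_n$ and $s_n'$ are the positive eigenvalues of $Q^*Q$ and $Q^*(1+Z)Q$
in non-increasing order, then $\sum|\ln s_n'-\ln s_n|\leq\|\ln(1+Z)\|_1$.
\end{lemma}

\begin{proof}
Let $Z_\pm$ be the positive and negative parts of $Z$, and let $s_n^\pm$ be
the eigenvalues of $Q^*(1\pm Z_\pm)Q$. Both $s_n$ and $s'_n$ lie in
$[s_n^-,s_n^+]$. Submultiplicativity of the norm on $k$-th exterior powers
gives
\[
\prod_{n\leq k}s_n^+/s_n\leq\det(1+Z_+),\qquad
\prod_{n\leq k}s_n/s_n^-\leq\det(1-Z_-)^{-1}.
\]
Multiply these inequalities and let $k\to\infty$.
\end{proof}

\paragraph{Smooth functions and large eigenvalues.}
For the rest of this section, $U\subset O$ is an open set such that
$K':=K\cap U$ is compact and non-empty. Constants denoted by $C_U$ may depend
on $U$; those denoted by $C$ do not. Fix $n_0$ with
$2^{1-n_0}<\dist(K',\R^d\setminus U)$. A ball of radius at most $2^{-n_0}$
that meets $K'$ lies in $U$. A cell $K_w$ with $w\in\W_n$, $n\geq n_0$, that
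meets $K'$ lies in $K'$.

Fix an open ball $\Omega\supset K$ and put $M'=M+d+1$,
$\mathcal Y=H^{M'}(\Omega)$.

\begin{lemma}\label{rate}
For every $h\in H^M(\Omega)$ the equation $A_UF=h|_{K'}$ is solvable. Let
$Jh$ be its solution of least norm. Then $J$ is bounded, and there is
$\kappa>0$, independent of $U$, such that
\[
\bigl\|(1+vA_U^*A_U)^{-1/2}J|_{\mathcal Y}\bigr\|_1\leq C_Uv^{-\kappa},
\qquad v\geq1 .
\]
\end{lemma}

\begin{proof}
The embedding $\mathcal Y\subset H^M(\Omega)$ is of trace class, and there is
a bounded extension operator $H^M(\Omega)\to H^M(\R^d)$. So it suffices to
take $\|h\|_{H^M(\R^d)}\leq1$ and to prove that $Jh$ exists, that
$\|Jh\|\leq C_U$, and that for large $v$ and all $F\in L_2(\widehat U,V)$
\begin{equation}\label{goal}
|\langle Jh,F\rangle|\leq C_Uv^{-\kappa}
\bigl(\|F\|+\sqrt v\,\|A_UF\|_{K'}\bigr).
\end{equation}

\emph{Step 1. Solving the equation in the small scales.}
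Let $n\geq n_0$, $R=2^{-n}$ and $y\in H^M(\R^d)$. For $g\in L_2(K',\mu)$,
the bound $1/q(\xi)\leq C(1+|\xi|^{2M})$ gives
\[
\Bigl|\int yg\,d\mu\Bigr|\leq
CR^{-\alpha}\bigl(\|y\|_{L_2(\R^d)}+R^M\|\nabla^My\|_{L_2(\R^d)}\bigr)\,
\|(W(g\mu))_{\geq n}\| .
\]
The function $(W(g\mu))_{\geq n}$ is supported in $\widehat U$. By the Riesz
theorem, the equation $A_UF=y|_{K'}$ has a solution supported in
$\{r\leq R\}$, and the least norm $c_n(y)$ of such a solution satisfies
\begin{equation}\label{cn}
c_n(y)\leq
CR^{-\alpha}\bigl(\|y\|_{L_2(\R^d)}+R^M\|\nabla^My\|_{L_2(\R^d)}\bigr).
\end{equation}
In particular, $Jh$ exists and $\|Jh\|\leq c_{n_0}(h)\leq C_U$.

\emph{Step 2. A Poincar\'e inequality.}
Let $\mathcal P_0$ be the space of polynomials of degree less than $M$
vanishing on $K$. The analogous space for $K_w$ contains $\mathcal P_0$ and
has the same dimension, so it equals $\mathcal P_0$. Since $\|\cdot\|_K$ is
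a norm on polynomials of degree less than $M$ modulo $\mathcal P_0$, and
$M>d/2$, the usual Poincar\'e inequality implies
\[
\min_{P\in\mathcal P_0}\|f-P\|_{H^M(\Omega)}\leq
C\bigl(\|\nabla^Mf\|_{L_2(\Omega)}+\|f\|_K\bigr).
\]
Let $w$ run over the words of $\W_n$ with $K_w\subset K'$. Apply this
inequality to $f=y\circ S_w$ and write the minimizer as $P_w\circ S_w$; then
$P_w\in\mathcal P_0$. By bounded overlap there are functions
$\chi_w\in C_c^\infty(S_w\Omega)$ with $\sum\chi_w=1$ on $K'$ and
$|\nabla^k\chi_w|\leq CR^{-k}$ for $k\leq M$. The function
$\sum\chi_w(y-P_w)$ equals $y$ on $K'$. Substituting it into \eqref{cn}, we
obtain
\begin{equation}\label{cn2}
c_n(y)\leq CR^{M-\alpha}\|\nabla^My\|_{L_2(\R^d)}+C|y|_n,\qquad
|y|_n^2:=\sum_w\theta_w^{-1}\|y\|^2_{K_w}.
\end{equation}
We have $|f|_n\leq C2^{Mn}\|f\|_{K'}$ by \eqref{betaM}. Lemma~\ref{upper}(a)
and duality give $|AF_j|_n\leq C2^{-\beta(j-n)}\|F_j\|$ for $j\geq n$.

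Let $F\in L_2(\widehat U,V)$ and $y=h-AF_{<n}$. On $K'$ we have
$y=(h-A_UF)+A_UF_{\geq n}$. Therefore \eqref{smooth} and \eqref{cn2} yield
\begin{equation}\label{key}
c_n(h-AF_{<n})\leq C\Bigl(\sum_j2^{-\beta|j-n|}\|F_j\|
+2^{-\beta n}\|h\|_{H^M}+2^{Mn}\|h-A_UF\|_{K'}\Bigr).
\end{equation}

\emph{Step 3. Decay of $Jh$.}
This is a version of the hole-filling argument \cite{Wid}. Take $F=Jh$ and
put $e_j=\|F_j\|^2$. By minimality, $\|F_{\geq n}\|\leq c_n(h-AF_{<n})$, so
\eqref{key} gives
\[
\sum_{j\geq n}e_j\leq C\sum_j2^{-\beta|j-n|}e_j+C2^{-\beta n},
\qquad n\geq n_0 .
\]
Let $b\geq2/\beta$ be an integer, $\gamma=1/b$, $L\geq n_0+b$ and
$\omega_j=2^{\gamma\min\{j,L\}}$. Multiply the last inequality by
$2^{\gamma n}$ and sum over $n_0\leq n\leq L$. On the left, for
$j\geq n_0+b$, keep only the $b$ largest values of $n\leq\min\{j,L\}$. On the
right, use $2^{\gamma n}\leq\omega_j2^{\beta|j-n|/2}$. The result is
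\[
\frac b2\sum_{j\geq n_0+b}\omega_je_j\leq C_0\sum_j\omega_je_j+C_0,
\]
where $C_0$ does not depend on $b$, $L$ or $U$. Fix $b\geq4C_0$. All the
sums are finite, so we can absorb the terms with $j\geq n_0+b$ into the left
side and get $\sum\omega_je_j\leq C_U$. Letting $L\to\infty$, we find
\begin{equation}\label{decay}
\|(Jh)_{\geq n}\|\leq C_U2^{-\gamma n/2}.
\end{equation}

\emph{Step 4. Proof of \eqref{goal}.}
Let $F$ be arbitrary. By \eqref{key} with $h=0$, there is $F'$ supported in
$\widehat U\cap\{r\leq2^{-n}\}$ such that
\[
A_UF'=A_UF,\qquad \|F'\|\leq C\bigl(\|F\|+2^{Mn}\|A_UF\|_{K'}\bigr).
\]
Since $Jh\perp\ker A_U$, we have
$\langle Jh,F\rangle=\langle(Jh)_{\geq n},F'\rangle$. Choose $n$ with
$2^{Mn}\leq\sqrt v<2^{M(n+1)}$. Then \eqref{decay} gives \eqref{goal} with
$\kappa=\gamma/(4M)$.
\end{proof}

\paragraph{Decoupling.}
We come to the main statement of this section. It cuts many copies of $K'$
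out of $K$ at once, with an error per copy that does not depend on their
mutual position.

\begin{theorem}\label{decoupling}
There is $v_0=v_0(U)$ with the following property. Let $\I$ be a non-empty
finite family of pairwise incomparable words, and let $u>0$ satisfy
$v:=u\min_{w\in\I}\theta_w\geq v_0$. Put
$K^\flat=K\setminus\bigcup_{w\in\I}S_wK'$. Then there is a non-decreasing
function $N^\flat$ with $0\leq N^\flat(\lda)\leq N(\lda;\G_O,K^\flat)$ such
that
\[
\int_0^\infty\Bigl|N_O(\lda)-\sum_{w\in\I}N_U(\theta_w\lda)-N^\flat(\lda)\Bigr|
\frac{d\lda}{\lda+u}\leq C_U\,\#\I\cdot v^{-\kappa}.
\]
\end{theorem}

\begin{proof}
Write an element of $L_2(\widehat O,V)$ as a pair $(\Phi,F)$, where $\Phi$
is supported in the union of the disjoint tents $\widehat{S_wU}$, $w\in\I$,
and $F$ is supported in its complement. Split $L_2(\mu)$ according to the
partition of $K$ into $\bigcup S_wK'$ and $K^\flat$. The function $A_O\Phi$
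vanishes on $K^\flat$. By \eqref{scaling}, $A_O$ acts on $\Phi$ as
$A_1=\bigoplus_w\theta_w^{1/2}A_U$. Put $A_2F=(A_OF)|_{K^\flat}$.

\emph{Step 1. The coupling factors through smooth functions.}
Let $w\in\I$ and $2^{-n-1}<a_w\leq2^{-n}$. A ball of radius at most
$2^{-n-n_0-1}$ that meets $S_wK'$ lies in $S_wU$. Hence on $S_wK'$ the
function $A_OF$ coincides with $AF_{<n+n_0+1}$. Put
\[
h_w=a_w^{d/2-\alpha}(AF_{<n+n_0+1})\circ S_w\in\mathcal Y,\qquad
\Gamma F=(Jh_w)_{w\in\I}.
\]
On $K'$ we have
$\rho_w^{1/2}(A_OF)\circ S_w=\theta_w^{1/2}h_w=\theta_w^{1/2}A_UJh_w$. Thus
\begin{equation}\label{triang}
A_O(\Phi,F)=\bigl(A_1(\Phi+\Gamma F),\,A_2F\bigr).
\end{equation}
For each $n$, the balls $S_w\Omega$ with $2^{-n-1}<a_w\leq2^{-n}$ have bounded
overlap. By \eqref{smooth} and Young's inequality,
\[
\sum_{w\in\I}\|\nabla^{M'}h_w\|^2_{L_2(\Omega)}\leq
C\sum_n\Bigl(\sum_{j\leq n+n_0}2^{(j-n)(M'-\alpha)}\|F_j\|\Bigr)^2
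\leq C_U\|F\|^2 .
\]
The polynomial parts of the $h_w$ are controlled by $\Gamma F$. Indeed, the
Poincar\'e inequality and the equivalence of norms in finite dimension give
\[
\dist_{\mathcal Y}(h,\ker J|_{\mathcal Y})\leq
C_U\bigl(\|\nabla^{M'}h\|_{L_2(\Omega)}+\|Jh\|\bigr),\qquad h\in\mathcal Y .
\]
Let $YF\in\bigoplus_w\mathcal Y$ consist of the components of the $h_w$
orthogonal to $\ker J|_{\mathcal Y}$. Then
\begin{equation}\label{factor}
\Gamma=\Bigl(\bigoplus_wJ\Bigr)Y,\qquad
\|YF\|^2\leq C_U\bigl(\|F\|^2+\|\Gamma F\|^2\bigr).
\end{equation}

\emph{Step 2. Removing the cross term.}
Make the invertible change of variables $\Psi=\Phi+\Gamma F$. By
\eqref{triang}, the eigenvalues $\lda_n$ counted by $N_O$ are the min-max
values of the quotient
\[
\frac{\|\Psi\|^2+\|F\|^2+\|\Gamma F\|^2-2\langle\Psi,\Gamma F\rangle}
{\|A_1\Psi\|^2+\|A_2F\|^2}.
\]
Let $\lda_n^0$ be the min-max values of the same quotient without the term
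$2\langle\Psi,\Gamma F\rangle$. That problem is an orthogonal sum, and its
counting function is $\sum_wN_U(\theta_w\lda)+N^\flat(\lda)$. Here $N^\flat$
corresponds to $(\|F\|^2+\|\Gamma F\|^2)/\|A_2F\|^2$, so
$N^\flat(\lda)\leq N(\lda;\G_O,K^\flat)$.

Now add $u$ times the denominator to both numerators. Put
\[
B_1=1+uA_1^*A_1,\qquad B_2=1+\Gamma^*\Gamma+uA_2^*A_2,\qquad
X=B_1^{-1/2}\,\Gamma\,B_2^{-1/2}.
\]
By \eqref{factor},
\[
X=\Bigl(\bigoplus_w(1+u\theta_wA_U^*A_U)^{-1/2}J\Bigr)\,YB_2^{-1/2},\qquad
\|YB_2^{-1/2}\|\leq C_U .
\]
Lemma~\ref{rate} gives $\|X\|\leq C_Uv^{-\kappa}$ and
$\|X\|_1\leq C_U\#\I\cdot v^{-\kappa}$. Choose $v_0\geq1$ so that
$\|X\|\leq1/2$. The numbers $(\lda_n^0+u)^{-1}$ and $(\lda_n+u)^{-1}$ are the
positive eigenvalues of $Q^*Q$ and $Q^*(1+Z)Q$, where
\[
Q=(B_1\oplus B_2)^{-1/2}(A_1\oplus A_2)^*,\qquad
1+Z=\begin{pmatrix}1&-X\\-X^*&1\end{pmatrix}^{-1}.
\]
By Lemma~\ref{logs}, $\sum_n|\ln(\lda_n+u)-\ln(\lda_n^0+u)|\leq C\|X\|_1$.
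Both sequences are monotone, so this sum equals the integral in the
statement.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{exist}]
We first treat $N_O$ by the renewal method, as in \cite{KL,SV,E}. The tents
$\widehat{S_iO}$ are disjoint subsets of $\widehat O$. Restricting $A_O$ to
their union and using \eqref{scaling}, we get
\begin{equation}\label{Xi}
\Xi(\lda):=N_O(\lda)-\sum_{i=1}^mN_O(\theta_i\lda)\geq0 .
\end{equation}
The function $f(x)=e^{-Dx}N_O(e^x)$ is bounded, vanishes near $-\infty$ and
is positive near $+\infty$. With $\ell_i=-\ln\theta_i$ and
$f_0(x)=e^{-Dx}\Xi(e^x)\geq0$, it satisfies
\[
f(x)=\sum_i\theta_i^Df(x-\ell_i)+f_0(x).
\]
Since $f$ is bounded and $\sum\theta_i^D=1$, telescoping shows that
$\int f_0<\infty$. In the arithmetic case it also shows that
$\sum_nf_0(t+nT)<\infty$ for every $t$. These quantities are positive,
because $f_0=f>0$ on a half-open interval of length $\min\ell_i$ beginning
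at the first jump of $f$.

In the arithmetic case the discrete renewal theorem
\cite[Vol.~I, Ch.~XIII]{F} shows that $f(t+nT)$ has a positive limit $s(t)$
for every $t$. Hence
\begin{equation}\label{sigma}
\sigma(t):=e^{Dt}s(t)=\lim_{n\to\infty}\tau^{nD}N_O(\tau^{-n}e^t)
\end{equation}
is non-decreasing, and $s$ is $T$-periodic.

In the non-arithmetic case let $\varphi\geq0$ be continuous and compactly
supported, with $\int\varphi=1$. Then $f_0*\varphi$ is directly Riemann
integrable. The renewal theorem \cite[Vol.~II, Ch.~XI]{F} gives
$f*\varphi(x)\to c:=\int f_0\big/\sum\theta_i^D\ell_i$ as $x\to+\infty$. Take
$\varphi$ supported in a short interval on either side of $0$. Since
$e^{Dx}f(x)$ is monotone, we conclude that $f(x)\to c$.

It remains to show that for every admissible $\G$ and every $\eta>0$
\begin{equation}\label{transfer}
N_O\bigl(\lda/(1+\eta)\bigr)-O(1)\leq N(\lda)\leq
N_O\bigl((1+\eta)^2\lda\bigr)+o(\lda^D).
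\end{equation}
The left inequality follows from $\G_O\leq\G^{(1)}$ and
Lemma~\ref{compare}. For the right one, the inequality
$\G[\nu+\nu']\leq(1+\eta)\G[\nu]+(1+\eta^{-1})\G[\nu']$ gives
\[
N(\lda)\leq N\bigl((1+\eta)\lda;\G,E_p\bigr)
+N\bigl((1+\eta^{-1})\lda;\G,K\setminus E_p\bigr).
\]
As $E_p$ is a compact subset of $O$, for small $R$ we have
$\G^{(R)}\leq\G_O$ on measures supported in $E_p$. By Lemma~\ref{compare},
the first term is at most $N_O((1+\eta)^2\lda)+O(1)$. By
Lemma~\ref{upper}(b), the second is at most $C(\eta)\eps_p\lda^D+O(1)$. Since
$p$ is arbitrary, \eqref{transfer} follows from \eqref{epsp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K''\subset O$ be non-empty, open and closed in $K$. Such a set exists if
$K$ is totally disconnected, since $K\cap O\neq\varnothing$. Choose the word
$w_0$ of Sect.~2 so that $K_{w_0}\subset K''$. Fix $p$ and put
$K'=\bigcup_{|w|\leq p}S_wK''$. By \eqref{cells} this set is open and closed
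in $K$, and $E_p\subset K'\subset O$. So Theorem~\ref{decoupling} applies to
$U=O\setminus(K\setminus K')$.

Take large integers $n>l$, and put $u=\tau^{-n}$, $\I=\Lambda(\tau^{l-n})$.
Then $\#\I\leq C\tau^{(l-n)D}$ and $\sum_{w\in\I}\theta_w^D=1$. For $w\in\I$
we have $u\theta_w=\tau^{j-l}$ with an integer $0\leq j<\max k_i$. On the
segment $I=[-1,T+1]$, Theorem~\ref{decoupling} gives a decomposition
\[
\tau^{nD}N_O(\tau^{-n}e^t)=\sigma_1(t)+\sigma_2(t)+\sigma_3(t)
\]
with the following properties.
\begin{enumerate}
\item The function $\sigma_1(t)=\tau^{nD}\sum_{w\in\I}N_U(u\theta_we^t)$ is a
step function. Its jumps lie in the set $\mathfrak A_l$ of jumps in $I$ of
the functions $N_U(\tau^{j-l}e^t)$, $0\leq j<\max k_i$. This set does not
depend on $n$, and $\#\mathfrak A_l\leq C\tau^{-lD}$.
\item The function $\sigma_2(t)=\tau^{nD}N^\flat(ue^t)$ is non-decreasing.
The set $K^\flat$ is covered by the cells $K_{ww'}$ with $w\in\I$,
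$w'\in\mathcal R_p$. So Lemma~\ref{upper}(b) gives
$0\leq\sigma_2\leq C\eps_p+Cm^p\tau^{lD}$.
\item The remainder satisfies $\|\sigma_3\|_{L_1(I)}\leq C_U\tau^{l(D+\kappa)}$.
\end{enumerate}

Put $\delta_l=\tau^{l(D+\kappa/2)}$, and let $\mathfrak B_l$ be the
$\delta_l$-neighbourhood of $\mathfrak A_l$. Consider on $I$ the function
\[
\chi(t)=\min\bigl\{1,\ \delta_l^{-1}\dist(t,\mathfrak A_l\cup\partial I)\bigr\}.
\]
It vanishes on $\mathfrak A_l\cup\partial I$ and equals $1$ on
$[0,T]\setminus\mathfrak B_l$. Integrate the decomposition against $-\chi'$.
The first term gives $\int\chi\,d\sigma_1=0$, the second gives at most
$\sup_I\sigma_2$, and the third at most $C_U\tau^{l\kappa/2}$. Let
$n\to\infty$. By \eqref{sigma} and bounded convergence,
\[
d\sigma\bigl([0,T]\setminus\mathfrak B_l\bigr)\leq\int_I\chi\,d\sigma
\leq C\eps_p+Cm^p\tau^{lD}+C_U\tau^{l\kappa/2}.
\]

Let $\mathfrak S_p$ be the set of points belonging to infinitely many
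$\mathfrak B_l$. By Fatou's lemma,
$d\sigma([0,T]\setminus\mathfrak S_p)\leq C\eps_p$. The series
$\sum_l\#\mathfrak A_l\cdot\delta_l^{\,x}$ converges for $x>D/(D+\kappa/2)$,
so
\[
\dim_H\mathfrak S_p\leq\frac D{D+\kappa/2}<1 .
\]
Neither $C$ nor $\kappa$ depends on $p$. Hence $\bigcup_p\mathfrak S_p$
satisfies the same dimension bound and carries the restriction of $d\sigma$
to $[0,T]$. The relation $\sigma(t+T)=e^{DT}\sigma(t)$ extends this to $\R$.
If $s$ were constant, $d\sigma$ would be non-zero and absolutely continuous,
which is impossible.
\end{proof}

The Weyl law in the arithmetic case would force $\sigma(t)=ce^{Dt}$. Thus
Corollary~\ref{iff} follows from Theorems~\ref{exist} and~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{gaps}]
Under strong separation we can take $O=\{x:\dist(x,K)<\eta\}$ with a small
$\eta$. For small $R$ and $\nu\in H_K^{-\alpha}$,
\begin{equation}\label{smoothdiff}
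\G_O[\nu]-\G^{(R)}[\nu]=\int_{\widehat O\cap\{r>R\}}|W\nu|^2dV .
\end{equation}
This is a non-negative form with a smooth kernel. So $\G_O$ is admissible and
non-degenerate. By Lemma~\ref{compare}, all non-degenerate forms have the
same set $\Sigma$, and we may work with $\G_O$.

Apply Theorem~\ref{decoupling} with $U=O$, $\I=\{1,\dots,m\}$ and $u=e^L$.
Here $K^\flat=\varnothing$. For large $L$, the function \eqref{Xi} therefore
satisfies
\begin{equation}\label{tail}
\int_L^\infty\Xi(e^x)\,dx\leq Ce^{-\kappa L}.
\end{equation}
Put $x_j=\ln\lda_j$. Let $y_1\leq y_2\leq\dots$ be the numbers $x_l+k_iT$,
$l\geq1$, $1\leq i\leq m$, listed with multiplicities. By \eqref{Xi},
$x_j\leq y_j$ and $\Xi(e^x)=\#\{j:x_j<x\leq y_j\}$. Hence
\begin{equation}\label{shifts}
\sum_{x_j\geq L}(y_j-x_j)\leq Ce^{-\kappa L}.
\end{equation}

If $y_j$ comes from the pair $(l,i)$, call $l$ the \emph{parent} of $j$.
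Modulo $T$, the distance between $x_j$ and $x_l$ is at most $y_j-x_j$. If $L$
is large and $x_j\geq L$, then \eqref{shifts} gives $x_l\leq x_j-T/2$. So,
passing repeatedly to parents, we reach a first index $l$ with $x_l<L$. Call
it the \emph{root} of $j$. Let $d_l$ be the sum of $y_j-x_j$ over all $j$
with root $l$. Every such $x_j$ lies within $d_l$ of $x_l$ modulo $T$, and
$\sum d_l\leq Ce^{-\kappa L}$.

Thus $\Sigma$ is covered by $N_O(e^L)\leq Ce^{DL}$ closed arcs of total
length at most $Ce^{-\kappa L}$, and hence by $Ce^{DL}$ arcs of length
$e^{-(D+\kappa)L}$. Its upper box dimension is at most $D/(D+\kappa)<1$.

In particular, there are segments $[t_1,t_2]$ disjoint from $\Sigma$ modulo
$T$. For any such segment and all large $n$, the function
$N_O(\tau^{-n}e^t)$ is constant on it. By \eqref{sigma}, so is $\sigma$.
Finally, let $\G$ be any admissible form and $t_1<t_1'<t_2'<t_2$. By
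Lemma~\ref{compare}, the number of its eigenvalues in
$[\tau^{-n}e^{t_1'},\tau^{-n}e^{t_2'}]$ is bounded in $n$. This implies
$\limsup\lda_{n+1}/\lda_n>1$.
\end{proof}

\section{Small ball deviations of Gaussian fields}
Let $2\alpha>d$. Then $\sum\theta_i<1$, so $D<1$. Let $X$ be a centered
Gaussian field whose covariance is continuous and is, up to a positive
factor, the kernel of an admissible form. The small ball problem concerns
the behaviour of $\mathbf P\{\|X\|_{L_2(\mu)}\leq\eps\}$ as $\eps\to0$; see
the survey \cite{NP}.

The basic example is the fractional Brownian field with Hurst index
$H\in(0,1)$ and covariance $\frac12(|x|^{2H}+|x'|^{2H}-|x-x'|^{2H})$. Its form
is a multiple of
$\int|\widehat\nu(\xi)-\widehat\nu(0)|^2|\xi|^{-2H-d}d\xi$. After
normalization it is admissible with $\alpha=H+d/2$, and it is non-degenerate
if $0\notin K$. For this field and self-similar measures, Lifshits, Linde and
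Shi \cite{LLS} found the order of the logarithm of the small ball
probability. For Green processes on the line, the logarithmic asymptotics
was found in \cite{Naz}. Its oscillation was proved in \cite{R} for second
order operators.

Put $L(u)=\ln\mathbf E\exp(-u\|X\|^2_{L_2(\mu)})$. We need the following
result, which goes back to Sytaya.

\begin{proposition}[{see \cite{Lif}}]\label{syt}
Let $X$ be a centered Gaussian vector in $L_2(\mu)$ with a covariance of
infinite rank. If $u=u(r)>0$ satisfies $(L'(u)+r)/\sqrt{L''(u)}\to0$ as
$r\to0$, then
\[
\mathbf P\{\|X\|^2_{L_2(\mu)}\leq r\}\sim
\bigl(2\pi u^2L''(u)\bigr)^{-1/2}\exp\bigl(L(u)+ur\bigr).
\]
\end{proposition}

\begin{theorem}
{\rm(a)} Let $K$ be totally disconnected. The function
$\eps^{\frac{2D}{1-D}}\ln\mathbf P\{\|X\|_{L_2(\mu)}\leq\eps\}$ has a finite
non-zero limit as $\eps\to0$ if and only if the self-similarity is
non-arithmetic.

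{\rm(b)} Let $\mu$ be strongly separated with $\theta_1=\dots=\theta_m=\tau$.
Let $X$ be the fractional Brownian field, and let $0\notin K$. Then, as
$\eps\to0$,
\[
\mathbf P\{\|X\|_{L_2(\mu)}\leq\eps\}\sim
\eps^{\frac D{1-D}}\,\zeta_0\bigl(\ln\tfrac1\eps\bigr)\,
\exp\Bigl(-\eps^{-\frac{2D}{1-D}}\,\zeta\bigl(\ln\tfrac1\eps\bigr)\Bigr).
\]
Here $\zeta_0$ and $\zeta$ are smooth positive functions of period
$T(1-D)/2$, and $\zeta$ is not constant.
\end{theorem}

\begin{proof}
Both statements are invariant under multiplication of $X$ by a constant, so
we assume that its form is admissible. By the Karhunen--Lo\`eve expansion,
\[
L(u)=-\frac12\sum_n\ln\Bigl(1+\frac{2u}{\lda_n}\Bigr)
=-\int_0^\infty N(\lda)\,\frac u{\lda+2u}\,\frac{d\lda}\lda .
\]

(a) By de Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{BGT}, a finite
non-zero limit exists if and only if $-L(u)\sim cu^D$ for some $c>0$. Since
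$L'$ is monotone, this is equivalent to
\[
-L'(u)=\int_0^\infty\frac{dN(\lda)}{\lda+2u}\sim cDu^{D-1}.
\]
By Karamata's theorem for the Stieltjes transform \cite[Theorem~1.7.4]{BGT},
the last relation is equivalent to the Weyl law. It remains to apply
Corollary~\ref{iff}.

(b) Take $O$ as in the proof of Theorem~\ref{gaps}. The symbol of $\G^{(R)}$
differs from $|\xi|^{-2\alpha}$ by a function decreasing rapidly at infinity.
So its kernel differs from a multiple of $|x-x'|^{2H}$ by a smooth function.
By \eqref{smoothdiff} and the assumption $0\notin K$, the form of $X$ differs
from $\G_O$ by a form whose kernel is smooth near $K\times K$. Such a form is
of trace class in $H^{-\alpha}_K$. Apply Lemma~\ref{logs} in this space, with
the norm given by $\G_O$ and with $Qg=g\mu$. It shows that
$N-N_O\in L_1(d\lda/\lda)$. Together with \eqref{tail}, this gives
$N(\lda)-mN(\tau\lda)\in L_1(d\lda/\lda)$.

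Consequently the function
\[
\Theta(u):=L(u)-mL(\tau u)
=-\int_0^\infty\bigl(N(\lda)-mN(\tau\lda)\bigr)\frac u{\lda+2u}\,\frac{d\lda}\lda
\]
is analytic and bounded in the half-plane $\operatorname{Re}u>0$, and has a
limit there as $|u|\to\infty$. Put
\[
L_0(u)=\lim_{n\to\infty}m^{-n}L(\tau^{-n}u)
=L(u)+\sum_{n\geq1}m^{-n}\Theta(\tau^{-n}u).
\]
Then $L_0(u/\tau)=mL_0(u)$, and $L-L_0$ tends to a constant $c_0$. By the
Cauchy estimates, $u(L-L_0)'\to0$ and $u^2(L-L_0)''\to0$ as $u\to+\infty$.

Since $N(\lda)\asymp\lda^D$ for large $\lda$, the functions $-L$, $-uL'$ and
$u^2L''$ are of order $u^D$ for large $u$. As $m=\tau^{-D}$, the same holds
for $L_0$ on all of $(0,\infty)$. So the equation $L_0'(u)=-\eps^2$ has a
unique solution $u=u(\eps)$. It is smooth and tends to infinity as
$\eps\to0$. Proposition~\ref{syt} applies and gives
\[
\mathbf P\{\|X\|_{L_2(\mu)}\leq\eps\}\sim
e^{c_0}\bigl(2\pi u^2L_0''(u)\bigr)^{-1/2}\exp\bigl(L_0(u)+u\eps^2\bigr).
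\]
The exponent is the minimum of $L_0(u')+u'\eps^2$ over $u'>0$, so it is
negative. Replacing $\eps$ by $\tau^{(1-D)/2}\eps$ replaces $u$ by $u/\tau$.
This multiplies each of the quantities $u^2L_0''(u)$, $L_0(u)+u\eps^2$ and
$\eps^{-2D/(1-D)}$ by $m$, which proves the formula. The function $\zeta$ is
not constant by (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{KL} Kigami, J. and Lapidus, M.~L., 1993. Weyl's problem for the
spectral distribution of Laplacians on p.c.f. self-similar fractals. Comm.
Math. Phys., 158, pp.~93--125.

\bibitem{SV} Solomyak, M. and Verbitsky, E., 1995. On a spectral problem
related to self-similar measures. Bull. London Math. Soc., 27,
pp.~242--248.

\bibitem{Naz} Nazarov, A.~I., 2006. Logarithmic $L_2$-small ball asymptotics
with respect to self-similar measure for some Gaussian processes. J. Math.
Sci., 133, pp.~1314--1327.

\bibitem{VSh} Vladimirov, A.~A. and Sheipak, I.~A., 2013. On the Neumann
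problem for the Sturm--Liouville equation with Cantor-type self-similar
weight. Funct. Anal. Appl., 47, pp.~261--270.

\bibitem{V} Vladimirov, A.~A., 2016. Method of oscillation and spectral
problem for four-order differential operator with self-similar weight.
St.~Petersburg Math. J., 27, pp.~237--244.

\bibitem{R} Rastegaev, N.~V., 2024. On the spectrum of the Sturm--Liouville
problem with arithmetically self-similar weight. J. Spectr. Theory, 14,
pp.~1311--1335. arXiv:2011.13064.

\bibitem{NS} Naimark, K. and Solomyak, M., 1995. The eigenvalue behaviour for
the boundary value problems related to self-similar measures on $\R^d$.
Math. Res. Lett., 2, pp.~279--298.

\bibitem{Tr} Triebel, H., 1997. Fractals and Spectra. Birkh\"auser, Basel.

\bibitem{KN} Kesseb\"ohmer, M. and Niemann, A., 2022. Spectral dimensions of
Krein--Feller operators in higher dimensions. arXiv:2202.05247.

\bibitem{RT} Rozenblum, G. and Tashchiyan, G., 2021. Eigenvalues of the
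Birman--Schwinger operator for singular measures: the noncritical case.
arXiv:2107.04682.

\bibitem{E} Endo, Y., 2026. Weyl asymptotics for Kre\u{\i}n--Feller operators
associated with self-similar measures in higher dimensions.
arXiv:2612.13162.

\bibitem{H} Hutchinson, J.~E., 1981. Fractals and self similarity. Indiana
Univ. Math. J., 30, pp.~713--747.

\bibitem{Sch} Schief, A., 1994. Separation properties for self-similar sets.
Proc. Amer. Math. Soc., 122, pp.~111--115.

\bibitem{BM} Bacry, E. and Muzy, J.~F., 2003. Log-infinitely divisible
multifractal processes. Comm. Math. Phys., 236, pp.~449--475.

\bibitem{BS} Birman, M.~Sh. and Solomyak, M.~Z., 1967. Piecewise-polynomial
approximations of functions of the classes $W_p^\alpha$. Math. USSR-Sb., 2,
pp.~295--317.

\bibitem{NSh} Nazarov, A.~I. and Sheipak, I.~A., 2012. Degenerate
self-similar measures, spectral asymptotics and small deviations of Gaussian
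processes. Bull. London Math. Soc., 44, pp.~12--24.

\bibitem{Wid} Widman, K.-O., 1971. H\"older continuity of solutions of
elliptic systems. Manuscripta Math., 5, pp.~299--308.

\bibitem{F} Feller, W. An Introduction to Probability Theory and Its
Applications. Vol.~I, 3rd ed., 1968; Vol.~II, 2nd ed., 1971. Wiley, New York.

\bibitem{NP} Nazarov, A. and Petrova, Yu., 2023. $L_2$-small ball asymptotics
for Gaussian random functions: a survey. Probab. Surveys, 20, pp.~608--663.

\bibitem{LLS} Lifshits, M., Linde, W. and Shi, Z., 2006. Small deviations of
Gaussian random fields in $L_q$-spaces. Electron. J. Probab., 11,
pp.~1204--1233.

\bibitem{Lif} Lifshits, M.~A., 1997. On the lower tail probabilities of some
random series. Ann. Probab., 25, pp.~424--442.

\bibitem{BGT} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L., 1987. Regular
Variation. Cambridge University Press.

\end{thebibliography}
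\end{document}
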